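\documentclass[a4paper]{article}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\RR}{{\bf R}}
\newcommand{\CC}{{\bf C}}
\newcommand{\NN}{{\bf N}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cM}{{\cal M}}
\newcommand{\vac}{|0\rangle}
\def\tr{\mathop{\rm tr}\nolimits}
\def\rank{\mathop{\rm rank}\nolimits}
\def\dist{\mathop{\rm dist}\nolimits}
\def\sgn{\mathop{\rm sgn}\nolimits}

\begin{document}
\title{Factorization of the index for three dimensional ${\cal N}=2$ theories
with general gauge groups, Chern-Simons levels and R-charges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the localization formula for the index of three dimensional ${\cal N}=2$ gauge theories has a meromorphic continuation in the R-charges and fugacities, and that it is a finite sum of products of blocks attached to the two poles of ${\bf S}^2$. Neither Higgs vacua nor bounds on the Chern-Simons levels are needed. If all elementary chiral operators carry flavor charge, the matrix of indices with Wilson lines has rank equal to the number of Bethe vacua, and this is the minimal number of terms. We apply the results to QED at arbitrary level and to non-Abelian theories with self-conjugate matter.
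\end{abstract}

\section{Introduction}
Localization has made the superconformal index
\begin{equation}
I=\tr\left[(-1)^Fp^{\,R+2j_3}\prod_a\xi_a^{F_a}\right]
\end{equation}
a standard tool for three-dimensional ${\cal N}=2$ theories. The trace runs over states on ${\bf S}^2$, and $R$, $j_3$ and $F_a$ are the R-charge, the spin and the flavor charges. Extending the work of Kim \cite{Kim}, Imamura and Yokoyama \cite{IY} expressed the index of a gauge theory with general R-charges as an infinite sum over monopole fluxes of holonomy integrals. They tested Abelian mirror symmetry by expanding this formula to finite order. These identities were soon proved \cite{KSV,KW}, and background flavor fluxes $\nu$ were included in \cite{KW}.

The formula of \cite{IY} does not by itself define the index for all R-charges, because the flux sum can diverge when a monopole operator has non-positive R-charge. For the Abelian theories associated with ideal triangulations, a criterion for convergence as a formal series was found in \cite{G}, and a meromorphic generating function was constructed in \cite{GK}.

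The infinite sum is also expected to hide a finite structure. Dimofte, Gaiotto and Gukov \cite{DGG} found two commuting sets of difference equations for the index and predicted the factorization
\begin{equation}
I(\xi,\nu)=\sum_{A=1}^dB^A(\xi p^\nu)\,\wt B^A(\xi^{-1}p^\nu).
\label{intro}
\end{equation}
Beem, Dimofte and Pasquetti \cite{BDP} conjectured that this holds, with one term for each vacuum, whenever real masses make all vacua massive. Residue computations give (\ref{intro}) for $U(N)$ theories with fundamental and adjoint matter \cite{HKP,HP}. Higgs branch localization \cite{FHY,BP} gives it when a Fayet-Iliopoulos term breaks the gauge group completely and, as stressed in \cite{BP}, the Chern-Simons levels obey certain bounds. These methods do not treat a general theory with topological vacua. For triangulations, a version of (\ref{intro}) with line operators is conjectured and examined in examples in \cite{GW,DGGu}.

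Our aim is to settle the continuation and the factorization for an arbitrary connected gauge group, matter representation and Chern-Simons levels. We exclude only a Cartan $U(1)$ with neither charged matter nor a Chern-Simons coupling. The results are stated in terms of a finite set of mesonic, baryonic and monopole operators, which we call elementary.
\begin{itemize}
\item The index becomes holomorphic in all fugacities after multiplication by one explicit infinite product for each elementary operator.
\item If none of these products vanishes identically, (\ref{intro}) holds with finitely many meromorphic blocks. Superpotentials are allowed.
\item If every elementary operator has a flavor charge, the indices with Wilson lines at the two poles form a matrix whose rank is exactly the number of Bethe vacua. The factorization holds with this number of terms and with no fewer.
\end{itemize}
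We take the localization formula as the definition of the index, and use no further path integral argument. The conjecture of \cite{BDP} also identifies the blocks with those of the ${\bf S}^3$ partition function. We do not prove that part.

The plan is the following. Section \ref{lattice} rewrites the index as a lattice sum, and section \ref{continuation} continues it. In section \ref{difference} we bound its rank from above by means of difference equations, and in section \ref{largeflux} we bound it from below by an expansion at large flux. The general formula is obtained in section \ref{factorization}. Examples are given in section \ref{examples}, and we close with discussions in section \ref{discussion}.

\section{The index as a lattice sum}\label{lattice}
Let $G$ be a compact connected gauge group with Weyl group $W$, flux lattice $\Lambda$ and weight lattice $\Lambda^*$. We list the weights of the chiral multiplets with multiplicity as $\rho_1,\ldots,\rho_N$, and let $W$ permute the labels. We set $p=e^{-\beta}$ and $q=p^2$ with ${\rm Re}\,\beta>0$, so that $p$ is the variable $x_2$ of \cite{IY}. We write $\NN=\{0,1,\ldots\}$ and $(x;q)_j=\prod_{l=0}^{j-1}(1-xq^l)$.

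The basic function and its reflection property are
\begin{equation}
\varphi(\mu,\zeta)=\frac{(qp^{\mu}/\zeta;q)_\infty}{(p^\mu\zeta;q)_\infty},\qquad
\varphi(-\mu,\zeta)=(-p/\zeta)^\mu\varphi(\mu,\zeta).
\label{phi}
\end{equation}
Let $m$ be the gauge flux and $z$ the holonomy. In \cite{IY} a component with weight $\rho$ and R-charge $\Delta$ contributes $(p/\zeta)^{|\mu|/2}\varphi(|\mu|,\zeta)$, where $\mu=\rho(m)$ and $\zeta$ is $z^\rho p^\Delta$ times a flavor fugacity. Up to a sign this equals $(p/\zeta)^{\mu/2}\varphi(\mu,\zeta)$. We use the latter form, which includes the monopole fermion number of \cite{DGG}. If the Chern-Simons term is $z^{km}$, the prefactors shift the level to
\begin{equation}
K=k-\frac12\sum_i\rho_i\otimes\rho_i ,
\end{equation}
an integral $W$-invariant symmetric form on $\Lambda$. We assume throughout that no $m\neq0$ satisfies $Km=0$ and $\rho_i(m)=0$ for all $i$.

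Let us first omit the roots and give each component its own fugacity and flux. Put $L=\Lambda\oplus\ZZ^N$, with elements $\ell=(m,e)$. The fugacities form a point $y=(y_0,y_1,\ldots,y_N)$ of the torus $Y={\rm Hom}(L,\CC^*)$, with $y^\ell=y_0^m\prod_iy_i^{e_i}$. The fluxes form a vector $n=(n_0,n_1,\ldots,n_N)$ in $L^*=\Lambda^*\oplus\ZZ^N$. For $a\in L^*\otimes\RR$ we denote by $p^a\in Y$ the point $\ell\mapsto p^{a(\ell)}$. The Abelian index is
\begin{equation}
J(y,n)=\sum_{m\in\Lambda}\oint\frac{dz}{2\pi iz}\,y_0^m\,z^{Km+n_0}
\prod_{i=1}^N\varphi(\rho_i(m)+n_i,\,y_iz^{\rho_i}),
\label{Jint}
\end{equation}
where the integral is over the maximal torus and, for the moment, $|y_i|<1$. We define
\begin{equation}
J_{a,b}(y,n)=J(yp^{a+b},\,n+a-b).
\label{Jab}
\end{equation}
For weights $a$ and $b$ this inserts $s^a\wt s^{\,b}$, where $s=p^mz$ and $\wt s=p^mz^{-1}$ are Wilson lines at the north and south poles.

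The vector multiplet contributes $\prod_{\alpha>0}(p^{\alpha(m)}+p^{-\alpha(m)}-z^\alpha-z^{-\alpha})$. This is the product of the Weyl denominators of $s$ and $\wt s$. Let $\rho_W$ be the Weyl vector. By the character formula, the index with Wilson lines of highest weights $\lambda$ and $\wt\lambda$ is
\begin{equation}
I_{\lambda\wt\lambda}(y,n)=\frac1{|W|}\sum_{w,w'\in W}\sgn(ww')\,
J_{w(\lambda+\rho_W),\,w'(\wt\lambda+\rho_W)}(y,n).
\label{Idef}
\end{equation}
The index of \cite{IY,KW} is $I=I_{00}$ evaluated at
\begin{equation}
y=\epsilon\,p^\Delta\iota(\xi),\qquad n=\iota(\nu),\qquad
\xi\in(\CC^*)^f,\quad\nu\in\ZZ^f .
\label{physical}
\end{equation}
Here $\iota$ is the homomorphism from the flavor torus to $Y$ given by the flavor and topological charges, and also the induced map on fluxes. The sign $\epsilon\in{\rm Hom}(L,\pm1)$ allows for different conventions. The vector $\Delta$ consists of the R-charges $\Delta_i$ and of $\Delta_0=\frac12\sum_i(1-\Delta_i)\rho_i$, to which a mixing with topological symmetries may be added. All of $\iota$, $\epsilon$ and $\Delta$ are $W$-invariant. A superpotential only restricts $\iota$ and $\Delta$. We drop the overall monomial due to Chern-Simons terms of background fields.

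We now expand $\varphi(\mu,\zeta)=\sum_ec(\mu,e)\zeta^e$ for $0<|\zeta|<1$. The coefficient is the tetrahedron index of \cite{DGG}. Euler's expansions of the two products give
\begin{equation}
c(\mu,e)=\sum_{j,k\in\NN,\ j-k=e}\frac{p^{(j+k)\mu}}{(q;q)_j(q^{-1};q^{-1})_k}
=p^{\mu e}h(q^\mu,q^e),
\label{cdef}
\end{equation}
where
\begin{equation}
h(x,x')=\frac1{(q;q)_\infty}\sum_{k,l\in\NN}
\frac{(-1)^{k+l}q^{(k+l)(k+l+1)/2}}{(q;q)_k(q;q)_l}x^kx'^l
\end{equation}
is entire and symmetric. The second equality in (\ref{cdef}) follows by expanding $1/(q;q)_j=(q^{j+1};q)_\infty/(q;q)_\infty$. Together with (\ref{phi}) we obtain
\begin{equation}
c(\mu,e)=c(e,\mu)=(-p)^{-\mu}c(-\mu,e-\mu).
\label{triality}
\end{equation}
These symmetries permute the vectors
\begin{equation}
\omega_1=(0,1),\qquad\omega_2=(1,0),\qquad\omega_3=(-1,-1).
\end{equation}
Let $\Sigma\subset\RR^2$ be the union of the three rays that they generate. Every $\gamma=(\mu,e)$ is $A\omega+B\omega'$ with $A,B\geq0$ for two of these vectors, and (\ref{triality}) gives
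\begin{equation}
c(\gamma)=(-p)^{\kappa(\gamma)}p^{Q(\gamma)}h(q^A,q^B),\qquad
Q(\gamma)=AB,\quad\kappa(\gamma)=\max(0,-\mu,-e).
\label{sector}
\end{equation}
The function $Q$ vanishes exactly on $\Sigma$.

The holonomy integral imposes the Gauss law. With the notation
\begin{equation}
\cG(\ell)=Km+\sum_ie_i\rho_i,\quad
\gamma_i(\ell)=(\rho_i(m),e_i),\quad
\Gamma_i(\ell;n)=\gamma_i(\ell)+(n_i,0),
\end{equation}
we have
\begin{equation}
J(y,n)=\sum_{\ell\in L,\ \cG(\ell)+n_0=0}y^\ell\prod_ic(\Gamma_i(\ell;n)).
\label{Jsum}
\end{equation}
Let $\langle\gamma,\gamma'\rangle=\mu e'-e\mu'$. If $\cG(\ell)+n_0=\cG(\ell')+n'_0=0$, the symmetry of $K$ implies
\begin{equation}
\sum_i\langle\Gamma_i(\ell;n),\Gamma_i(\ell';n')\rangle=n(\ell')-n'(\ell).
\label{symplectic}
\end{equation}

The directions in which the summand has no Gaussian decay form the set
\begin{equation}
\cC=\{\ell\in L\otimes\RR\ |\ \cG(\ell)=0,\ \gamma_i(\ell)\in\Sigma\ \mbox{for all }i\}.
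\end{equation}
Its lattice points are monopoles dressed by scalars that see no flux, with zero total charge under the maximal torus. By our assumption on $K$, the map $(\gamma_1,\ldots,\gamma_N)$ is injective on $\ker\cG$. Hence $\cC$ is a union of pointed rational cones, one for each choice of a ray for every $i$. We call the primitive vectors $g$ on the extreme rays of these cones the {\it elementary operators}. For every $\ell\in\cC$ with $\ell\neq0$ there is an elementary $g$ such that
\begin{equation}
\gamma_i(g)\in\RR_{\geq0}\,\gamma_i(\ell)\quad\mbox{for all }i,
\label{face}
\end{equation}
namely any extreme ray of the face whose interior contains $\ell$.

For $g=(m,e)$ we put $\kappa(g)=\sum_i\kappa(\gamma_i(g))$ and define
\begin{equation}
X_g(y)=(-p)^{\kappa(g)}y^g,\qquad
\wh X_g(y)=p^{-\sum_{\alpha>0}|\alpha(m)|}X_g(y).
\end{equation}
On (\ref{physical}), $\wh X_g$ is $\pm p^{R(g)}$ times a monomial in $\xi$, where $R(g)$ is the R-charge of $g$ including the zero-point contribution. We call $g$ {\it neutral} if this monomial is constant, and {\it charged} otherwise.

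\section{Meromorphic continuation}\label{continuation}
Let $\cD_n\subset Y$ be the domain where $|X_g(y)p^{|n(g)|}|<1$ for all elementary $g$. It is convex in $\log|y|$. It is not empty, because it contains $y=p^\Delta$ with all $\Delta_i=1/2$ and $\Delta_0=\frac14\sum_i\rho_i$. At this point the vectors $\omega_1$, $\omega_2$, $\omega_3$ contribute $|p|^{1/2}$, $|p|^{1/4}$, $|p|^{1/4}$ to $|X_g|$. We show that (\ref{Jsum}) converges in $\cD_n$, and continue it to $Y$.

Divide $\ZZ^2$ into the origin, three open rays and three open sectors, and fix for every $i$ the part that contains $\Gamma_i$. The corresponding $\ell$ are the lattice points of a rational polyhedron with a pointed recession cone. If $g_j$ are the primitive vectors on the extreme rays of that cone, these points form a finite union of translates of $\sum_j\NN g_j$. For each point we keep only its lexicographically first representation. The discarded representations are closed under adding any $g_j$. By Dickson's lemma the remaining ones form a finite disjoint union of translated coordinate orthants. Thus (\ref{Jsum}) is a finite sum of series over
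\begin{equation}
\ell=\ell_0+k_1g_1+\cdots+k_tg_t,\qquad k\in\NN^t,
\end{equation}
where the $g_j$ are distinct extreme rays.

In one such series $\Gamma_i=A_i\omega+B_i\omega'$, where $A_i$ and $B_i$ are affine functions of $k$ with coefficients in $\NN$. By (\ref{sector}) the summand is
\begin{equation}
y^{\ell_0}\,p^{Q(k)}\,H(q^{k_1},\ldots,q^{k_t})\prod_jX_{g_j}^{k_j},\qquad
Q(k)=\sum_iA_iB_i,
\end{equation}
with $H$ entire. The polynomial $Q(k)$ has coefficients in $\NN$.

Suppose that $k_j^2$ does not occur in $Q(k)$. Then $g_j\in\cC$. The recession cone contains the face of $\cC$ on which $g_j$ lies, so $g_j$ is extreme in that face and is elementary. Increasing $k_j$ by one increases $Q$ by
\begin{equation}
\sum_i|\langle\Gamma_i(\ell;n),\gamma_i(g_j)\rangle|\ \in\ |n(g_j)|+2\NN,
\label{slope}
\end{equation}
where we used (\ref{symplectic}) with $n'=0$.

Choose a large integer $M$ and split the series according to whether each $k_j$ is smaller than $M$. We fix the values of the small variables, and call the set of the others $S$. Let $S_1$ consist of those $j\in S$ for which some $k_jk_l$ with $l\in S$ occurs in $Q$, the case $l=j$ included. Let $S_0$ be the rest of $S$. Then
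\begin{equation}
Q(k)=\sum_{j\in S_0}b_jk_j+Q',\qquad Q'\geq\frac Mt\sum_{j\in S_1}k_j,
\end{equation}
where $Q'$ depends only on the variables in $S_1$, and the constants $b_j$ belong to the set (\ref{slope}). The sums over $S_1$ converge uniformly on any given compact subset of $Y$ if $M$ is large. The sums over $S_0$ are dominated by geometric series that converge in $\cD_n$. This proves absolute convergence in $\cD_n$.

Next we expand $H$ in powers $q^{l_jk_j}$ with $j\in S_0$ and sum the geometric series. This gives the factors
\begin{equation}
\frac{(X_{g_j}p^{b_j}q^{l_j})^M}{1-X_{g_j}p^{b_j}q^{l_j}} .
\end{equation}
After multiplication by $(X_{g_j}p^{|n(g_j)|};q)_\infty$ each of them is holomorphic, and is bounded on compact sets uniformly in $l_j$. The Taylor coefficients of $H$ are absolutely summable. Since $M$ is arbitrary, we conclude that
\begin{equation}
J(y,n)\prod_g(X_g(y)p^{|n(g)|};q)_\infty
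\label{Jentire}
\end{equation}
is holomorphic on all of $Y$, where $g$ runs over the elementary operators. The estimates are locally uniform in $\beta$, so the dependence on $\beta$ is holomorphic too.

For the term $J_{a,b}$ of $I$, with $a=w\rho_W$ and $b=w'\rho_W$, the power of $p$ that multiplies $X_g(y)$ in (\ref{Jentire}) is
\begin{equation}
\max(2a(g)+n(g),\,2b(g)-n(g))\ \in\ |n(g)|-\sum_{\alpha>0}|\alpha(m)|+2\NN .
\end{equation}
We have thus obtained our first result. {\it The index has the form
\begin{equation}
I(y,n)=\frac{{\cal E}(y,n)}{\prod_g(\wh X_g(y)p^{|n(g)|};q)_\infty},
\label{result1}
\end{equation}
where ${\cal E}$ is holomorphic for $y\in Y$ and ${\rm Re}\,\beta>0$. If all $\Delta_i$ and all $R(g)$ are positive and $|\xi_a|=1$, the flux sum of \cite{IY}, with the sign convention above, converges to this function.}

The R-charges enter only through $y$, so (\ref{result1}) is also a continuation in the R-charges. We call a theory {\it regular} if the denominator does not vanish identically on (\ref{physical}). Only a neutral operator can violate this, and it cannot do so if $R(g)>0$.

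\section{Difference equations}\label{difference}
The two poles carry the variables $v=yp^n$ and $\wt v=y^{-1}p^n$. For $a\in L^*$ define $T_aJ=J_{a,0}$ and $\wt T_aJ=J_{0,a}$. The operator $T_a$ sends $v$ to $q^av$ and fixes $\wt v$, while $\wt T_a$ sends $\wt v$ to $q^{-a}\wt v$ and fixes $v$. Let $T_i$ be the shift by the $i$-th unit vector of $\ZZ^N\subset L^*$, and put
\begin{equation}
Z_i=v_iT_{\rho_i},\qquad
U_\mu=p^{K(\mu,\mu)}v_0^\mu\,T_{(K\mu,\rho_1(\mu),\ldots,\rho_N(\mu))}\quad(\mu\in\Lambda).
\end{equation}
The line operator identities of \cite{DGG} read
\begin{equation}
(T_i+Z_i-1)J=0,\qquad(U_\mu-1)J=0.
\label{ward}
\end{equation}
The first follows from $\varphi(\mu+1,p\zeta)=(1-p^\mu\zeta)\varphi(\mu,\zeta)$, and the second from the shift $m\to m+\mu$ in (\ref{Jsum}). Both can be applied term by term when $\wt v^{-1}\in\cD_0$, because all $T_aJ$ converge there. They then hold everywhere by continuation. In the same way, using $\varphi(\mu-1,p\zeta)=(1-p^\mu/\zeta)\varphi(\mu,\zeta)$, we obtain (\ref{ward}) with $(p,v,T)$ replaced by $(p^{-1},\wt v,\wt T)$. The two sets of operators commute.

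We say that $(p,v)$ is {\it non-resonant} if $X_g(v)\notin q^{\ZZ}$ for all elementary $g$. We allow $p=1$ in this definition. For $|p|<1$, all $J_{a,b}$ with $a,b\in L^*$ are finite at a non-resonant point by (\ref{Jentire}).

Let $\cO$ be the ring of Laurent polynomials in $p$ and $v$ with all $1-q^jX_g(v)$, $j\in\ZZ$, inverted. Let $\cM$ be the quotient of the algebra $\bigoplus_a\cO T_a$ by the left ideal generated by the operators in (\ref{ward}), and let $\vac$ be the class of $1$. We show that $\cM$ is finitely generated over $\cO$. Finiteness of such modules for generic parameters goes back to \cite{Aomoto,Sabbah}. We need it on the whole non-resonant set, including $p=1$, and use a geometric argument modeled on that of Bieri and Strebel \cite{BS}.

Fix $\ell=(m,e)\neq0$ in $L\otimes\RR$ and give $T_a$ the degree $a(\ell)$. We claim that $\cM$ has a relation
\begin{equation}
\vac=\sum_{a(\ell)>0}c_aT_a\vac,\qquad c_a\in\cO,
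\label{positive}
\end{equation}
with finitely many terms. If $\cG(\ell)\neq0$, some $U_\mu$ has positive degree, and we use $\vac=U_\mu\vac$. The terms $1$, $Z_i$, $T_i$ have degrees $0$, $\rho_i(m)$, $e_i$. If $\gamma_i(\ell)\notin\Sigma$, exactly one of them has the lowest degree, and we multiply the first equation in (\ref{ward}) by its inverse.

It remains to treat $\ell\in\cC$. When $\gamma_i(\ell)$ is a positive multiple of $\omega_1$, $\omega_2$ or $\omega_3$, we write the same equation respectively as
\begin{equation}
Z_i\vac=(1-T_i)\vac,\quad
T_i^{-1}\vac=(1+T_i^{-1}Z_i)\vac,\quad
-Z_i^{-1}T_i\vac=(1-Z_i^{-1})\vac .
\end{equation}
The monomial $P_i$ on the left has degree zero, and the right side is $1$ plus a term of positive degree. Take an elementary $g=(m',e')$ as in (\ref{face}), and let $\gamma_i(g)$ be $k_i$ times the generator of its ray. In the product $U_{m'}\prod_iP_i^{k_i}$ all shifts cancel, because $\cG(g)=0$. The Gauss law also gives
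\begin{equation}
K(m',m')=-\sum_ie'_i\rho_i(m')\equiv\kappa(g)\pmod2 .
\end{equation}
Reordering produces only integer powers of $q$, so the product equals $q^jX_g(v)$ for some $j\in\ZZ$. On the other hand, it acts on $\vac$ as $1$ plus terms of positive degree. Since $1-q^jX_g(v)$ is invertible in $\cO$, we obtain (\ref{positive}).

A relation that works for $\ell$ works for nearby directions. By compactness of the sphere, finitely many relations suffice. Their shifts obey $|a|\leq C$ and $a(\ell)\geq\delta|\ell|$ for fixed $C,\delta>0$ and a Euclidean norm. Given $b\in L^*$, we identify $L^*\otimes\RR$ with $L\otimes\RR$, take $\ell=-b$ and apply $T_b$ to (\ref{positive}). The shifts on the right satisfy
\begin{equation}
|b+a|^2\leq|b|^2-2\delta|b|+C^2<|b|^2
\end{equation}
for large $|b|$. Hence finitely many $T_b\vac$ generate $\cM$.

In fact Wilson lines suffice. Let $\cM^+=\sum_{\lambda\in\Lambda^*}\cO T_\lambda\vac$ and $T=\prod_iT_i$. By (\ref{ward}) we have $T_i\cM^+\subset\cM^+$, so $\cM$ is the increasing union of the submodules $T^{-j}\cM^+$. Finite generation gives $\cM=T^{-j}\cM^+$ for some $j$. Applying $T^j$ we find
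\begin{equation}
\cM=\cM^+ .
\label{wilson}
\end{equation}

Let $\cM(p,v)$ be the finite dimensional fiber of $\cM$ at a non-resonant point. For $|p|<1$ and every $b$, the map $T_a\vac\mapsto J_{a,b}$ is a linear function on this fiber. Therefore every relation in $\cM(p,v)$ is a relation among the rows of the matrix $(J_{a,b})$. At $p=1$ the algebra is commutative. Writing $T_\lambda=s^\lambda$, we see that $\cM(1,v)$ is the coordinate ring of the Bethe equations
\begin{equation}
v_0^\mu s^{K\mu}\prod_i(1-v_is^{\rho_i})^{\rho_i(\mu)}=1\quad(\mu\in\Lambda),
\qquad v_is^{\rho_i}\neq1 .
\label{bethe}
\end{equation}

\section{Large flux expansion}\label{largeflux}
Difference equations bound the rank of $(J_{a,b})$ only from above. For a lower bound we need to see that every vacuum contributes. We do this by making the flux large along a generic direction $\eta\in L^*$. The sum (\ref{Jsum}) then concentrates near the solutions $\ell\in L\otimes\RR$ of
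\begin{equation}
\cG(\ell)+\eta_0=0,\qquad\Gamma_i(\ell;\eta)\in\Sigma .
\label{vacuum}
\end{equation}
These are the semiclassical vacuum equations of the Abelian theory with real masses $\eta$ \cite{IS}. They include topological vacua as well as Higgs vacua.

For the rays $\omega_1$, $\omega_2$, $\omega_3$ we use respectively the coordinates
\begin{equation}
(\gamma^\parallel,\gamma^\perp)=(e,-\mu),\quad(\mu,e),\quad(-\mu,\mu-e).
\end{equation}
In each case $\langle\gamma,\gamma'\rangle=\gamma^\parallel\gamma'^\perp-\gamma^\perp\gamma'^\parallel$. A choice of rays $\sigma\in\{1,2,3\}^N$ turns (\ref{vacuum}) into the linear equations $\cG(\ell)+\eta_0=\Gamma_i^\perp=0$ and the inequalities $\Gamma_i^\parallel\geq0$.

The map $(\ell,\eta)\mapsto(\cG(\ell)+\eta_0,\Gamma_1,\ldots,\Gamma_N)$ is onto, so the linear equations define a space of dimension $\rank L$. If they do not determine $\ell$ uniquely from $\eta$, or if some $\Gamma_i^\parallel=0$ is imposed in addition, they confine $\eta$ to a proper subspace. We choose $\eta$ outside these finitely many subspaces and outside the hyperplanes $\eta(g)=0$. Then (\ref{vacuum}) has finitely many solutions $\ell_\sigma$, each transversal and with all $\Gamma_i^\parallel>0$. After rescaling $\eta$ we may assume $\ell_\sigma\in L$. From now on $\sigma$ labels these solutions. We put
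\begin{equation}
L_\sigma=\{\ell\ |\ \cG(\ell)\in\Lambda^*,\ \gamma_i^\perp(\ell)\in\ZZ\},\qquad
d_\sigma=[L_\sigma:L],\qquad d_T=\sum_\sigma d_\sigma .
\end{equation}

At $p=1$, (\ref{ward}) consists of $N$ trinomials and, for a basis of $\Lambda$, $\rank\Lambda$ binomials in $\rank L$ variables. Assigning the valuation $\eta$ to $v$ lifts their Newton polytopes. The mixed cells of this lifting are the solutions of (\ref{vacuum}), and their volumes are $d_\sigma$. The sum of these volumes is the mixed volume \cite{HS}, and by Bernstein's theorem \cite{Bernstein} the mixed volume bounds the number of isolated solutions counted with multiplicity. Hence
\begin{equation}
\dim\cM(1,v)\leq d_T
\label{upper}
\end{equation}
for non-resonant $v$.

For the lower bound we may assume $d_T>0$. Let $\eta'$ be close to $\eta$, and let ${\cal V}_{\eta'}$ be the set of the points $\ell_\sigma$ continued linearly to $\eta'$. We first show that there is a $c>0$ such that
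\begin{equation}
\sum_iQ(\Gamma_i(\ell;\eta'))\geq c\,\dist(\ell,{\cal V}_{\eta'})
\qquad\mbox{if }\ \cG(\ell)+\eta'_0=0 .
\label{estimate}
\end{equation}
Otherwise there is a sequence with $\eta'\to\eta$ along which the ratio of the left side to the distance tends to zero. If $\ell$ stays bounded, it accumulates at some $\ell_\sigma$. Near that point the left side is at least a constant times $\sum_i|\Gamma_i^\perp|$, and transversality gives a contradiction. If $\ell$ is unbounded, its direction accumulates at a point $\ell_\infty\in\cC$. For each $i$ with $\gamma_i(\ell_\infty)\neq0$, $Q(\Gamma_i)$ is at least a constant times $|\ell||\Gamma_i^\perp|$, so $\Gamma_i^\perp\to0$. Take $g$ as in (\ref{face}) for $\ell_\infty$. Then (\ref{symplectic}) gives $\eta'(g)=\sum_i\langle\Gamma_i,\gamma_i(g)\rangle\to0$, which contradicts $\eta(g)\neq0$. This proves (\ref{estimate}).

Because $J_{a,b}(y,n)=J_{a+n,b}(yp^{-n},0)$, it is enough to study $n=0$. We fix $y$, $a$ and $b$, and consider $J_{a+t\eta,b-t\eta}$ for large integers $t$. Its fugacity $yp^{a+b}$ is fixed and its flux is $a-b+2t\eta$. Since $\eta(g)\neq0$, the sum (\ref{Jsum}) converges for large $t$. Put $\tau=q^t$. By (\ref{sector}), (\ref{estimate}) and the homogeneity of $Q$, a term at distance $r$ from ${\cal V}_{a-b+2t\eta}$ is bounded by $C^{t+r}|\tau|^{cr}$. To any given order in $\tau$ we may therefore keep only the terms within a fixed distance of these points.

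Near a vacuum we use the expansion that follows from (\ref{cdef}) and (\ref{triality}),
\begin{equation}
c(\gamma)=(-p)^{\delta_{\sigma_i,3}\gamma^\parallel}
\sum_{j-k=\gamma^\perp}f^{\sigma_i}_j(q)f^{\sigma_i}_k(q^{-1})\,p^{(j+k)\gamma^\parallel},
\label{local}
\end{equation}
where $f^2_j(q)=1/(q;q)_j$ and $f^1_j(q)=f^3_j(q)=1/(q^{-1};q^{-1})_j$. For $a\in L^*$ and $j\in\ZZ^N$, let $\ell(a,j)\in L_\sigma$ solve $\cG(\ell)+a_0=0$ and $\Gamma_i^\perp(\ell;a)=j_i$. Let $\Gamma^\parallel(a,j)$ be the parallel coordinates of this solution, and let $\kappa(a,j)$ be their sum over the $i$ with $\sigma_i=3$. All these are linear in $(a,j)$. The bilinear form
\begin{equation}
\Omega(a,j;a',j')=a(\ell(a',j'))+j\cdot\Gamma^\parallel(a',j')
\end{equation}
is symmetric by (\ref{symplectic}). We write $\Omega(a,j)$ for its diagonal value.

When (\ref{local}) is inserted in $J_{a,b}(y,0)$, the term labeled by $j,k\in\NN^N$ has $\ell=\ell(a,j)-\ell(b,k)$. Apart from $y^\ell$, the $f$'s and the powers of $-p$, it contains $p$ raised to
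\begin{equation}
\Omega(a+b,j+k;\,a-b,j-k)=\Omega(a,j)-\Omega(b,k).
\end{equation}
The two poles are now coupled only by the condition $\ell\in L$. We impose it by averaging over the $d_\sigma$ extensions $\wh y$ of $y$ from $L$ to $L_\sigma$. Define the formal Laurent series
\begin{equation}
F_{\sigma\wh y}(a)=\sum_{j\in\NN^N}\tau^{a(\ell_\sigma)+j\cdot\Gamma^\parallel(\eta,0)}\,
\wh y^{\,\ell(a,j)}(-p)^{\kappa(a,j)}p^{\Omega(a,j)}\prod_if^{\sigma_i}_{j_i}(q),
\label{F}
\end{equation}
with fixed logarithms of $p$ and $-p$. Let $\wt F_{\sigma\wh y}$ be the same series with $p$, $-p$ and $\wh y$ inverted at fixed $\tau$. After the replacement $(a,b)\to(a+t\eta,b-t\eta)$ the terms quadratic in $t$ cancel, and we obtain to all orders in $\tau$
\begin{equation}
J_{a+t\eta,\,b-t\eta}(y,0)\simeq
\sum_{\sigma,\wh y}\frac1{d_\sigma}\left(y^{\ell_\sigma}(-p)^{\kappa(\eta,0)}\right)^{2t}
F_{\sigma\wh y}(a)\,\wt F_{\sigma\wh y}(b).
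\label{asymptotic}
\end{equation}
This has the form of a Higgs branch formula, but all vacua appear in it. The series (\ref{F}) may diverge, and we use them only as asymptotic series.

The $d_T$ functions $a\mapsto F_{\sigma\wh y}(a)$ are linearly independent over $\CC((\tau))$. To see this, note first that $a\mapsto\ell(a,0)$ maps onto $L_\sigma/L$. Indeed, modulo $L$ we can set $e_i=0$ whenever $\sigma_i=2$, and the remaining equations are solved by a choice of $a$. Suppose now that there is a linear relation. Choose $a_*\in L^*$ such that all $a_*(\ell_\sigma)$ are different. Among the $\sigma$ that occur in the relation, take the one with the smallest $a_*(\ell_\sigma)$. Let $c_{\wh y}$ be its coefficients at the lowest order in $\tau$ at which they do not all vanish. Evaluate the relation at $a+Ma_*$, where $M$ is a large multiple of $d_\sigma$. Its leading term gives
\begin{equation}
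\sum_{\wh y}c_{\wh y}\,\wh y^{\,\ell(a,0)}=0\qquad\mbox{for all }a .
\end{equation}
This contradicts the independence of the characters of $L_\sigma/L$. The same argument applies to $\wt F$.

We can therefore choose $d_T$ values of $a$ and $d_T$ values of $b$ for which $\det F$ and $\det\wt F$ are non-zero series. By (\ref{asymptotic}), the corresponding minor of $J$ is asymptotic to $\det F\det\wt F$ times a non-zero exponential in $t$. It does not vanish for large $t$. Thus
\begin{equation}
\rank\,(J_{a,b}(y,n))_{a,b\in L^*}\geq d_T
\label{lower}
\end{equation}
at every non-resonant point with $|p|<1$.

\section{Factorization}\label{factorization}
We return to the non-Abelian theory on the family (\ref{physical}), and assume first that all elementary operators are charged.

Let $V$ be the vector space with basis $s^a$, $a\in\rho_W+L^*$. The Weyl group acts on $V$, and $J_{a,b}(y,n)$ defines a $W$-invariant bilinear form on it. This form is the matrix of the preceding sections at the point $v'=q^{\rho_W}v$. The point is non-resonant if
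\begin{equation}
\wh X_g(y)p^{n(g)}\notin q^{\ZZ}\qquad\mbox{for all elementary }g .
\label{nonres}
\end{equation}
Since every $g$ is charged, this holds for generic $\xi$ at each $\beta$, including $\beta=0$.

Fix such a point at $\beta=0$. The Weyl group acts on $s^{\rho_W}\cM(1,v')$, and we define $d$ as the multiplicity of the sign representation in this space. An anti-invariant Laurent polynomial is the Weyl denominator times an invariant one. Hence, when the solutions of (\ref{bethe}) are simple, $d$ is the number of Weyl orbits of solutions with $s^\alpha\neq1$ for all roots $\alpha$. This is the usual number of Bethe vacua. For products of unitary and simply connected groups it computes the Witten index \cite{CK}. Our definition also specifies how to count multiple solutions.

Choose a $W$-invariant subspace $V^0\subset V$ that maps isomorphically onto $s^{\rho_W}\cM(1,v')$. Since $\cM$ is finitely generated, Nakayama's lemma gives a Laurent polynomial $P(p,v')$, non-zero at our point, such that $s^{-\rho_W}V^0$ spans every non-resonant fiber with $P\neq0$. At these points $V$ is the sum of $V^0$ and the left kernel of the form, and this kernel is $W$-invariant. The rank $r_\pi$ of the form on the isotypic component of an irreducible representation $\pi$ of $W$ therefore satisfies
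\begin{equation}
r_\pi\leq\dim V^0_\pi .
\label{isotypic}
\end{equation}
As a function of $(\beta,\xi)\in\CC\times(\CC^*)^f$, $P$ is holomorphic and not identically zero. Thus (\ref{isotypic}) holds on a dense set. By continuity of the minors it holds at every point with ${\rm Re}\,\beta>0$ that obeys (\ref{nonres}).

Representations of $W$ are self-dual, so different isotypic components are orthogonal. Combining (\ref{lower}), (\ref{isotypic}) and (\ref{upper}) we find
\begin{equation}
d_T\leq\sum_\pi r_\pi\leq\sum_\pi\dim V^0_\pi=\dim\cM(1,v')\leq d_T .
\label{chain}
\end{equation}
All the inequalities are equalities. In particular the form has rank $d$ on anti-invariant vectors. By (\ref{wilson}) and its counterpart at the south pole, these vectors are spanned modulo the kernels by the Weyl denominator times characters. This is our second result. {\it If all elementary operators are charged, then
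\begin{equation}
\rank\,(I_{\lambda\wt\lambda})=d
\label{result2}
\end{equation}
for every $0<|q|<1$, for all R-charges and fluxes, and for all fugacities that obey (\ref{nonres}).} In particular, the indices with Wilson lines all vanish if and only if there is no Bethe vacuum.

It remains to construct the blocks. We pass to a sheaf on a compact quotient, following the method used by Praagman for difference equations in one variable \cite{Praagman}. Fix $q$. For $x\in(\CC^*)^f$ and $a,b\in\ZZ^f$ consider the matrix
\begin{equation}
{\cal I}_{(\lambda,a),(\wt\lambda,b)}(x)=I_{\lambda\wt\lambda}(\xi=xp^{a+b},\,\nu=a-b).
\label{bigmatrix}
\end{equation}
Flavor shifts commute with $W$, so its rows and columns come from anti-invariant vectors. Its generic rank is therefore $d$. Shifting both $a$ and $b$ by $c\in\ZZ^f$ is the same as replacing $x$ by $q^cx$. By (\ref{Jentire}) all its entries become holomorphic after multiplication by the single function
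\begin{equation}
\Theta(x)=\prod_{g\ {\rm charged}}(\wh X_g;q)_\infty(q/\wh X_g;q)_\infty\Big|_{\xi=x}.
\end{equation}

Let ${\cal H}$ be the sheaf of finite holomorphic linear combinations of the rows. Choose $d$ columns that span all the others over the meromorphic functions. Taking these entries and multiplying by $\Theta$ embeds ${\cal H}$ in the free sheaf of rank $d$. An increasing sequence of coherent subsheaves of a coherent sheaf is locally stationary \cite{GR}, so ${\cal H}$ is coherent. It is equivariant under $x\to q^cx$, and descends to a coherent sheaf of rank $d$ on the projective variety $(\CC^*/q^{\ZZ})^f$. Coherent analytic sheaves on a projective variety are algebraic \cite{Serre}. The dual sheaf thus has $d$ meromorphic sections that are independent at a generic point.

Pull these sections back to $(\CC^*)^f$. By equivariance, the value of the $A$-th section on the row $(\lambda,a)$ has the form $B^A_\lambda(q^ax)$. Each column of (\ref{bigmatrix}) is also a meromorphic section of the dual sheaf, so it has a unique expansion
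\begin{equation}
{\cal I}_{(\lambda,a),(\wt\lambda,b)}(x)=\sum_{A=1}^dB^A_\lambda(q^ax)\,C^A_{\wt\lambda,b}(x).
\end{equation}
Uniqueness and equivariance give $C^A_{\wt\lambda,b}(x)=C^A_{\wt\lambda,0}(q^bx)$. We set $\wt B^A_{\wt\lambda}(\wt x)=C^A_{\wt\lambda,0}(\wt x^{-1})$ and arrive at the general formula. {\it If all elementary operators are charged, there are meromorphic functions $B^A_\lambda$ and $\wt B^A_{\wt\lambda}$ on the flavor torus such that
\begin{equation}
I_{\lambda\wt\lambda}(\xi,\nu)=\sum_{A=1}^dB^A_\lambda(\xi p^\nu)\,\wt B^A_{\wt\lambda}(\xi^{-1}p^\nu)
\label{result3}
\end{equation}
for all $\lambda$, $\wt\lambda$ and $\nu$, where $d$ is the number of Bethe vacua. No formula of this form has fewer terms.} The last statement follows from (\ref{result2}). By construction the $B^A$ obey every linear relation among the rows, and hence all the difference equations of the index at the north pole. By uniqueness of the expansion, the $\wt B^A$ obey those at the south pole.

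Finally we allow neutral operators, such as the terms of a superpotential. Suppose that the theory is regular, and keep only $\lambda=\wt\lambda=0$ in (\ref{bigmatrix}). By (\ref{result1}) the entries extend holomorphically to a neighborhood in $Y$ of a generic point of the flavor torus. They are obtained from $(J_{a,b})$ by combining rows and columns. The latter matrix has rank $d_T$ on a dense subset of $Y$, by (\ref{chain}) applied to the Abelian theory with $Y$ as its flavor torus. By continuity (\ref{bigmatrix}) has rank at most $d_T$, and the construction of the blocks is unchanged. Hence {\it the index of every regular theory factorizes as in (\ref{intro}), with at most $d_T$ terms.}

If the flavor torus is contained in a larger one under which all elementary operators are charged, we can approach it within that larger torus. The bound then improves to the number $d$ of Bethe vacua for the larger torus.

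\section{Examples}\label{examples}
The elementary operators are found from the Gauss law, which on $\cC$ reads
\begin{equation}
km-\frac12\sum_i|\rho_i(m)|\rho_i+\sum_{\rho_i(m)=0}e_i\rho_i=0,
\label{gauss}
\end{equation}
with $e_i\geq0$ in the last sum.

\subsection{QED at level $k$}
Consider $U(1)_k$ with $N_f$ flavors of R-charge $h$ and no superpotential. The middle term in (\ref{gauss}) vanishes. The elementary operators are the $N_f^2$ mesons, of R-charge $2h$, and for $k=0$ also two monopoles, of R-charge $N_f(1-h)$. All of them are charged. For $k=0$, the case studied in \cite{IY}, the flux sum converges when $0<h<1$, and (\ref{result1}) extends it to all $h$. For $N_f=1$ the three factors in the denominator are those of the three chiral multiplets of the mirror theory.

Let $v_i$ and $v_i'$ belong to the fields of charge $+1$ and $-1$. The Bethe equation is
\begin{equation}
v_0s^k\prod_{i=1}^{N_f}\frac{1-v_is}{s-v_i'}=1,
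\end{equation}
so $d=N_f+|k|$. Wilson lines in this theory are shifts of the topological fugacity and flux. The index $I(\xi,\nu)$ itself therefore needs exactly $N_f+|k|$ terms. At large Fayet-Iliopoulos parameter only $N_f$ of the vacua are Higgs vacua. For $k\neq0$ no sum of products over these alone can reproduce the index.

\subsection{Self-conjugate matter}
Let $G$ be arbitrary, let the weights be symmetric under $\rho\to-\rho$, and let there be no superpotential. Again the middle term in (\ref{gauss}) vanishes. We use the axial symmetry, under which $g$ has charge $\sum_ie_i$.

If $k$ is definite, evaluating (\ref{gauss}) on $m$ gives $m=0$. Every elementary operator is then a product of scalars and has positive charge. If $k=0$, the bare monopole and its dressing satisfy (\ref{gauss}) separately. An elementary operator is then either a product of scalars or a bare monopole, and the latter has charge $-\frac12\sum_i|\rho_i(m)|<0$. In both cases (\ref{result2}) and (\ref{result3}) hold.

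This covers arbitrary matter and level for $Sp(r)$, $Spin(2r+1)$, $G_2$, $F_4$, $E_7$ and $E_8$, apart from the excluded pure gauge theory at level zero. None of these groups admits a Fayet-Iliopoulos term.

The same list of elementary operators applies to an ${\cal N}=4$ gauge theory without Chern-Simons terms. If its bare monopoles have positive R-charge, the theory is regular. Its index then factorizes with at most as many terms as there are Bethe vacua in the theory without the superpotential.

\subsection{$SU(2)_k$}
Normalize the weights of the doublet to $\pm1$ and take $\epsilon=1$. The Chern-Simons term is $z^{2km}$, and gauge invariance requires $D=|k|+\frac12\sum_{\rho_i>0}\rho_i^2$ to be an integer. The Bethe equation is
\begin{equation}
s^{2k}\prod_{\rho_i>0}\left(\frac{1-v_is^{\rho_i}}{s^{\rho_i}-v_i}\right)^{\rho_i}=1 .
\end{equation}
After clearing denominators it is given by a Laurent polynomial of degree $D$ that is odd under $s\to1/s$. The odd polynomials modulo this equation have the basis $s^j-s^{-j}$ with $1\leq j\leq D-1$. Thus
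\begin{equation}
d=|k|+\frac12\sum_{\rho_i>0}\rho_i^2-1,
\end{equation}
which is the Witten index found in \cite{IS}. For one doublet at $k=1/2$ we get $d=0$, so the index vanishes with any Wilson lines. For four doublets at $k=0$ the index is a single product of two blocks.

\section{Discussions}\label{discussion}
We have shown that the monopole sum of \cite{IY} continues to a meromorphic function whose possible poles are fixed by finitely many chiral operators, and that it is a finite sum of products of blocks. When all these operators are charged, the indices with Wilson lines determine the number of Bethe vacua through (\ref{result2}). This number can be read off at any single non-resonant point of the parameter space.

Our blocks come from an existence argument at fixed $q$. They can be changed by an invertible matrix of $q$-periodic functions, and we have not singled out a basis. For Abelian theories with all their flavor symmetries, (\ref{asymptotic}) gives explicit series that are exchanged by $q\to q^{-1}$, as expected in \cite{BDP}, but it is in general only an asymptotic formula. A resummation of these series would be a natural starting point for comparing the blocks with those on ${\bf S}^3$.

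With neutral operators we obtained only an upper bound on the number of terms. This bound need not be attained, as the example of a flavor with a superpotential mass shows. The exact count for such theories remains open.

\end{document}
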